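\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cP{{\cal P}}

\begin{document}

\title{Sharp Causal Limits on Scalar Perturbation Spectra
in an Emergent Cosmological Island}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In the island universe model a short fluctuation violating the null
energy condition turns part of a cosmological constant sea into a
radiation-filled universe. Test fields with special couplings are
known to acquire a scale-invariant spectrum during such a fluctuation.
We ask which spectra any field can acquire in a conformal time $T$.
Treating the sea as flat on the relevant scales, we prove that every
local observable, for any number of fields with any causal
interactions, obeys $\cP(k)\le\sin^2(kT)\sup_{q>k}\cP(q)$ for
$kT<\pi/2$, and that this bound is sharp. For a free field on an
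arbitrary background we find all the spectra that a kinetic coupling
can generate, and show that the smallest possible departure from scale
invariance on $k\ge k_1$ is $1/\cosh(2k_1T)$. The observed spectrum
then requires $T>250$ Mpc, while $1330$ Mpc suffices for one percent
flatness down to $k=0.002\,{\rm Mpc}^{-1}$. The fluctuation therefore
cannot be arbitrarily abrupt.

\end{abstract}

\maketitle

Inflation \cite{Guth} explains the nearly scale-invariant primordial
spectrum by stretching vacuum fluctuations over a long interval of
conformal time. Its alternatives usually rely on a long interval as
well. In conformal rolling, Galilean Genesis and the pseudo-conformal
universe \cite{Conf}, a field feels an effective de Sitter (dS) metric
from the asymptotic past onwards. One may ask how much of this
interval is really needed, and whether other fields and interactions
could do the same work in a much shorter time.

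The question is most pressing in the island universe model
\cite{DV,P1}. There the universe starts as a sea with the present
cosmological constant $\Lambda$. A local fluctuation violating the
null energy condition (NEC) raises the Hubble parameter by many orders
of magnitude while the scale factor hardly changes, and the region
then thermalizes. The fluctuation is supposed to be very brief, and
all the observed perturbations have to be made during it.

Piao \cite{P2} studied test scalar fields in this model, for a
constant and very negative $\epsilon=-\dot h/h^2$. He found a spectrum
$\sim k^2$ for a massless field and $\sim k^3$ for a massive one. His
main result was that a tuned tachyonic mass or kinetic coupling gives
a scale-invariant spectrum, with an amplitude magnified by
$\epsilon^2$. The value of $\epsilon$ was left free. Other treatments
of the island use a phantom field, entropy perturbations or a Galileon
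\cite{Later}. All these calculations are linear and concern particular
models. The closest general result is that of Geshnizjani, Kinney and
Moradinezhad Dizgah \cite{GKM}, see also \cite{BSZ}, who require the
sound horizon to be as large as the longest scale-invariant
wavelength. They consider a single linear field, and identify scale
invariance with a potential $2/\eta^2$ in its mode equation. The
classical causality constraints \cite{Classical} assume an initial
state without long-range correlations, which the vacuum is not, and
recent causality bounds \cite{Peaks} concern peaks produced during
inflation. In axiomatic field theory, Araki, Hepp and Ruelle
\cite{AHR} proved that vacuum correlations of local operators fall at
least as the inverse square of the distance. This points to a $k^2$
tail, but does not say where it must begin.

In this note we remove the restrictions to linear fields, special
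couplings and constant $\epsilon$, and keep the duration finite. We
obtain a sharp nonperturbative bound on the spectrum,
Eq.~(\ref{main}), which is our main result. We then classify the
spectra of a free field, Eq.~(\ref{class}), and find the flattest of
them, Eq.~(\ref{best}). Together these fix, to within a factor of
about five, the shortest fluctuation that can seed our universe.

We begin with the background. We set $8\pi/m_p^2=1$, and use the
subscripts $i$, $e$ and $0$ for the start of the fluctuation, its end
and the present time, with $h_i\simeq h_0$. Let $T=\eta_e-\eta_i$ be
the duration in conformal time, and $\bar\epsilon<0$ the average of
$\epsilon$ over it. Integrating $(1/ah)'=\epsilon-1$ gives, for any
history,
\be
(1+|\bar\epsilon|)\,T={1\over a_ih_i}-{1\over a_eh_e}
<{1\over a_ih_i}. \label{T}
\ee
The modes we observe have $k\gtrsim a_0h_0$, which exceeds $a_ih_i$ by
the factor $a_0/a_i>10^9$. They are thus very deep inside the horizon
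of the sea, and we shall treat the sea as flat. The error made is
bounded below for free fields.

Let $O({\bf x})$ be any local observable at the end of the
fluctuation, with its mean subtracted. It may be a nonlinear function
of many strongly interacting fields. We make three assumptions.

(a) Before $\eta_i$ the fields are in the vacuum of a local
relativistic theory. The states other than the vacuum have comoving
energy $\omega\ge\sqrt{k^2+m^2}$, where $m\ge0$ is the mass gap, which
may vanish.

(b) The fluctuation acts through homogeneous local couplings with
arbitrary time dependence, and signals do not travel faster than
light. The Heisenberg operator $O({\bf x})$ is then an operator of the
sea at time $\eta_i$, localized in the ball of radius $T$ around
${\bf x}$.

(c) $\langle O^2\rangle$ and $\langle OHO\rangle$ are finite, where
$H$ is the Hamiltonian of the sea. A point field is first smoothed
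over a small region, whose size is counted in $T$.

We define $O(t,{\bf x})=e^{iHt}O({\bf x})e^{-iHt}$. The time $t$ is
auxiliary, since it refers to a sea in which no fluctuation occurs. By
(a),
\be
\langle O(t,{\bf x})O(0,{\bf 0})\rangle
=\int e^{-i\omega t+i{\bf k}\cdot{\bf x}}\,d\nu(\omega,{\bf k}),
\ee
with $\nu$ a positive measure. By (b), the imaginary part of this
function, which is the commutator, vanishes for $|{\bf x}|>2T+|t|$.
Both properties survive an average over rotations, so we take $\nu$
isotropic. Differentiating the imaginary part in $t$, which (c)
allows, we find that the bounded continuous function
$\int\omega\cos(\omega t)e^{i{\bf k}\cdot{\bf x}}d\nu$ vanishes in the
same region. Its spatial Fourier transform $\Delta(t,k)$ is therefore
an even entire function of $k$ of exponential type at most $2T+|t|$,
i.e.\ it grows no faster than $e^{(2T+|t|)|k|}$. This use of
microcausality in momentum space is discussed in Ref.~\cite{Hui}.

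The case $t=0$ shows that $\omega\,d\nu$ has a density in ${\bf k}$,
so we can write $\omega\,d\nu=d\sigma_k(\omega)\,d^3k/(2\pi)^3$. Then
\be
\Delta(t,k)=\int\cos\omega t\,d\sigma_k,\qquad
\cP(k)={k^3\over2\pi^2}\int{d\sigma_k\over\omega}, \label{spec}
\ee
where $\cP$ is the usual power per logarithmic interval of $k$. The
measure $\sigma_k$ is positive, and on its support
$\mu^2\equiv\omega^2-k^2\ge m^2$. These statements hold at first for
almost all $k>0$, and extend to all $k>0$ because $\Delta$ is
continuous.

By (c), $k^2\Delta(0,k)$ is integrable on the real line. Being of
exponential type, it is then bounded there, say by $M$. From
(\ref{spec}), $|k^2\Delta(t,k)|\le M$ for all real $t$ and $k$. An
entire function of type $L$ that is bounded by $M$ on the real axis is
bounded by $Me^{L|{\rm Im}\,k|}$ everywhere \cite{Boas}. Thus for
$k=p+iy$,
\be
|k^2\Delta(t,k)|\le Me^{(2T+|t|)|y|}. \label{growth}
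\ee

The difficulty is that $\cP$ itself is not entire, because of the
factor $1/\omega$. We deal with this by separating the invariant
masses $\mu$, which is the idea of the Jost-Lehmann-Dyson
representation \cite{JLD}. The part that we need can be derived
directly. For $\tau>0$ define the even entire function
\be
Q_\tau(k)=k^2e^{\tau k^2}\int_{-\infty}^{\infty}
{dt\over\sqrt{4\pi\tau}}\,e^{-t^2/4\tau}\Delta(t,k).
\ee
For real $k$ the Gaussian integral gives
\be
Q_\tau(k)=k^2\int e^{-\tau\mu^2}d\sigma_k,\qquad 0\le Q_\tau\le M.
\label{Qreal}
\ee
For complex $k$, (\ref{growth}) gives
\be
|Q_\tau|\le Me^{\tau(p^2-y^2)}\,2e^{\tau y^2+2T|y|}
=2Me^{\tau p^2+2T|y|}. \label{Qcomplex}
\ee
The factor $e^{\tau p^2}$ can be removed as in the proof of Hardy's
uncertainty principle \cite{Hardy}. In the quadrant $p,y\ge0$ consider
$Q_\tau e^{2iTk+i\theta k^2}$ with $\theta>0$. Its modulus is at most
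$2M$ on the real axis, by (\ref{Qreal}), and in the region
$y\ge\tau p/2\theta$, by (\ref{Qcomplex}). The remaining sector has an
opening smaller than $\pi/2$, and the function has order at most two.
The Phragm\'en-Lindel\"of principle \cite{Boas} then bounds it by $2M$
in this sector too. Letting $\theta\to0$, and using that $Q_\tau$ is
even and real on the real axis, we obtain in the whole plane
\be
|Q_\tau(k)|\le2Me^{2T|y|}. \label{type}
\ee
Thus the type of $Q_\tau$ is fixed by the duration of the fluctuation
alone, whatever the interactions are.

Such functions obey an interpolation formula of the classical Riesz
type \cite{Boas}. Let $G$ be even and entire, with
$|G|\le Ce^{2T|y|}$, and put $x=kT$. Integrate
$G(\xi/T)/[(\xi^2-x^2)\sin2\xi]$ over the circles $|\xi|=(2n+1)\pi/4$.
On them the integrand is ${\cal O}(|\xi|^{-2})$, so the sum of all
residues vanishes. This gives
\begin{align}
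G(k)={}&{\sin2x\over2x}\,G(0)\nonumber\\
&+x\sin2x\sum_{n=1}^\infty
{(-1)^{n+1}\,G(n\pi/2T)\over(n\pi/2)^2-x^2}. \label{interp}
\end{align}
We take $G=Q_\tau$ and $0<x<\pi/2$. The first term is zero, and the
terms with even $n$ are nonpositive by (\ref{Qreal}). Dropping them,
we get $Q_\tau(k)\le\sum_{j\ge0}c_jQ_\tau(q_j)$, where
\be
q_j={(2j+1)\pi\over2T}>k,\qquad
c_j={x\sin2x\over(q_jT)^2-x^2}>0.
\ee
Applying (\ref{interp}) to $G=\sin^2kT$ shows that
$\sum_jc_j=\sin^2kT$.

We now multiply this inequality by $k(\pi\tau)^{-1/2}e^{-\tau k^2}$
and integrate over $\tau>0$. This replaces $e^{-\tau\mu^2}$ in
(\ref{Qreal}) by $k/\sqrt{k^2+\mu^2}$, so that
\be
2\pi^2\cP(k)\le\sum_jc_j\,q_j^2\int
{k\over\sqrt{k^2+\mu^2}}\,d\sigma_{q_j}.
\ee
Since $q_j>k$, the ratio $(q_j^2+\mu^2)/(k^2+\mu^2)$ decreases with
$\mu$, and is largest at $\mu=m$. With $v(k)=k/\sqrt{k^2+m^2}$, the
integrand is therefore at most $[v(k)/v(q_j)]\,q_j/\omega$. Comparing
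with (\ref{spec}), and using $v(k)\le v(q_j)$, we arrive at our first
result. {\it Under assumptions} (a)--(c), {\it for $0<kT<\pi/2$,}
\begin{align}
\cP(k)&\le\sum_{j=0}^\infty c_j\,{v(k)\over v(q_j)}\,\cP(q_j)
\nonumber\\
&\le\sin^2(kT)\sup_{q\ge\pi/2T}\cP(q). \label{main}
\end{align}
In particular, as $k\to0$ the spectrum falls at least as fast as
$k^2$, and at least as fast as $k^3$ if the sea has a mass gap. The
two laws found in Ref.~\cite{P2} for minimally coupled free fields are
thus the slowest that any theory allows. Changing the couplings can
raise the amplitude, but it cannot extend a plateau to $kT\ll1$.

The bound is sharp. Consider a free field $\varphi=u/a$, with
\be
u_k''+\big(k^2-f(\eta)\big)u_k=0. \label{uk}
\ee
Let $f=-m^2$ in the sea, and let $f$ consist of a single kick
$\lambda\delta(\eta-\eta_i)$ during the fluctuation. With
$\omega=\sqrt{k^2+m^2}$ one finds
\be
\cP={v(k)\over4\pi^2a_e^2}\,
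\big|k\cos kT+(\lambda-i\omega)\sin kT\big|^2 .
\ee
For $\lambda\to\infty$ this becomes proportional to $v(k)\sin^2kT$.
That spectrum gives equality in the first line of (\ref{main}) for
every $m$, and in both lines for $m=0$. To respect (c), one smooths
the field over a radius $b$, and lets $b\to0$ after
$\lambda\to\infty$.

Observations cover only a finite band $k_1\le k\le k_2$, and one might
hope to satisfy (\ref{main}) by hiding a large peak at $k>k_2$. This
gains very little. Let us average $O$ successively over $N$ spheres of
radius $b/N$, with $b=eN/k_2$. This increases $T$ by $b$, and
multiplies $\cP$ by
\be
W(k)=\left[{\sin(kb/N)\over kb/N}\right]^{2N}
\le\min\left\{1,\Big({k_2\over ek}\Big)^{2N}\right\}. \label{W}
\ee
Suppose that $\cP\le B$ in the band, and only that
$\cP\le B(ek/k_2)^{2N}$ above it. Then $\cP W\le B$ for all
$k\ge k_1$, and (\ref{main}) gives
\be
k_1\left(T+{eN\over k_2}\right)\ge
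\arcsin\sqrt{W(k_1)\cP(k_1)/B}. \label{band}
\ee
The height of the hidden peak enters only through its logarithm.

The curvature of the sea can be treated exactly for a field that is
free, and is massless and minimally coupled before $\eta_i$. Up to a
phase, the Bunch-Davies data at $\eta_i$ are
\be
\sqrt{2k}\,a_i\,(\varphi_k,\varphi_k')
=\big(1+ia_ih_i/k,\;-ik\big), \label{BD}
\ee
instead of $(1,-ik)$. For any later linear evolution, the final field
is $\alpha\varphi_k+\beta\varphi_k'$ with $\alpha$ and $\beta$ real.
Since $|\alpha|\le|\alpha-ik\beta|$, the two spectra satisfy
\be
\Big|\sqrt{\cP_{\rm dS}/\cP}-1\Big|\le a_ih_i/k. \label{dS}
\ee
This is below about $10^{-9}$ for observable modes, and (\ref{main})
and (\ref{band}) involve no longer wavelengths than the one being
tested. Eq.~(\ref{BD}) also shows that a sudden matching gives
$\cP=(h_i^2+k^2/a_i^2)/4\pi^2$. The flat spectrum obtained in that way
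\cite{DV} is confined to $k\lesssim a_ih_i$, far outside our horizon.

We next ask which spectra can actually be produced. Take a free
massless field with kinetic term $g(\eta)(\partial\varphi)^2/2$, and
put $z=a\sqrt g$. Then $u=z\varphi$ obeys (\ref{uk}) with $f=z''/z$.
We let $z$ be constant in the sea, and allow $U=z'/z$ to be any real
square-integrable function during the fluctuation. The background is
arbitrary, since $g=z^2/a^2$ can be adjusted to it. The same $u$
describes a canonical field with the mass term
$m_\varphi^2a^2=a''/a-z''/z$, understood as a distribution. As in
Ref.~\cite{P2}, we evaluate the canonically normalized field at
$\eta_e$, and write
\be
\cP(k)={k^2\over4\pi^2a_e^2}\,|F(k)|^2,\qquad
F=\sqrt{2k}\,u_k(\eta_e).
\ee
That $F$ is a Jost function is known from the inverse scattering
approach to inflation \cite{Inverse}. Here we need the version for a
finite interval.

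With $s=\eta_e-\eta$ and
$\psi_{1,2}=\sqrt{k/2}\,z\,(i\varphi_k'/k\pm\varphi_k)$, the mode
equation becomes the Dirac system
\be
{d\psi_1\over ds}=ik\psi_1+U\psi_2,\qquad
{d\psi_2\over ds}=U^*\psi_1-ik\psi_2 . \label{dirac}
\ee
The vacuum is $(\psi_1,\psi_2)=(e^{iks},0)$ for $s\ge T$, and
$F=\psi_1(0)-\psi_2(0)$. We use the following theorem of Korotyaev and
Mokeev \cite{KM}. The map $U\mapsto F$ is a bijection from the complex
square-integrable functions supported in $0\le s\le T$ onto the
functions
\be
F(k)=1+\int_0^{2T}K(r)e^{ikr}dr,\qquad K\in L^2, \label{jost}
\ee
that have no zeros in ${\rm Im}\,k\ge0$. (They state it for each value
of the right endpoint of the support, and we have taken the union.)
Conjugating (\ref{dirac}) shows that $U^*$ corresponds to $K^*$, so
$U$ is real exactly when $K$ is.

For real $U$, the function $\Pi=|F|^2=F(k)F(-k)$ is thus even, entire
of type at most $2T$, and positive on the real axis, and $\Pi-1$ is
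square integrable there. Conversely, let $\Pi$ have these properties.
By the Paley-Wiener theorem, $d\Pi/dk$ is square integrable and
$\Pi\to1$ at infinity. Hence $\ln\Pi$ and its derivative are square
integrable, and $\ln\Pi=\int\ell(r)e^{ikr}dr$ with $\ell$ real, even
and in $L^1\cap L^2$. We define
\be
F(k)=\exp\int_0^\infty\ell(r)e^{ikr}dr .
\ee
It has no zeros in ${\rm Im}\,k\ge0$, and $|F|^2=\Pi$ on the real
axis. Expanding the exponential shows that $F-1$ and $1/F-1$ are
Fourier transforms of real functions in $L^1\cap L^2$ supported in
$r\ge0$. In the identity $F(k)=\Pi(k)/F(-k)$, the factor $\Pi$
contains only $r\le2T$, and $1/F(-k)$ only $r\le0$. Hence $F$ has the
form (\ref{jost}) with real $K$. It is the only such $F$, because the
ratio of two of them would be analytic and without zeros in the upper
half plane, of unit modulus on its boundary, and equal to one at
infinity.

This gives our second result. {\it On any background, the spectra that
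a kinetic coupling can generate in a time $T$ are exactly}
\be
\cP(k)={k^2\over4\pi^2a_e^2}\,\Pi(k), \label{class}
\ee
{\it where $\Pi$ is even, entire of type at most $2T$, and positive on
the real axis, with $\Pi-1\in L^2$. Each of them arises from exactly
one $z'/z$.}

Let $S=\cP-k^2/4\pi^2a_e^2$ be the power in excess of the vacuum. By
(\ref{class}), we may choose for $S$ any even entire function of type
at most $2T$ that is bounded and nonnegative on the real axis and
vanishes at $k=0$. The amplitude is then free, and is not tied to
$\epsilon^2h_e^2$. So is the tilt. For $0\le\gamma<2$ the function
\be
S=A\int_0^Tdr\,r^{\gamma-1}\,{\sin^4(kr/2)\over(kr)^2} \label{tilt}
\ee
is allowed. Substituting $kr$ for $r$ shows that it is proportional to
$k^{-\gamma}[1+{\cal O}((kT)^{\gamma-2})]$, so that $n_s=1-\gamma$.

How flat can the spectrum be made? Suppose that $|S/A-1|\le\delta$ for
all $k\ge k_1$. We regard $G=1-S/A$ as a function of
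$\kappa=\sqrt{k^2-k_1^2}$. It is even and entire in $\kappa$, of type
at most $2T$, and bounded by $\delta$ for real $\kappa$, so
(\ref{interp}) applies to it. The point $k=0$, where $G=1$, is
$\kappa=ik_1$. Setting $x=ik_1T$ in (\ref{interp}), we get
\be
1=\sum_{n=0}^\infty(-1)^nd_n\,G\big|_{\kappa=n\pi/2T},
\ee
where
\be
d_0={\sinh2k_1T\over2k_1T},\qquad
d_{n\ge1}={k_1T\sinh2k_1T\over(n\pi/2)^2+(k_1T)^2}.
\ee
These weights are positive, and the same formula for $\cos2T\kappa$
gives $\sum_nd_n=\cosh2k_1T$. Hence $1\le\delta\cosh2k_1T$. Equality
forces $G=(-1)^n\delta$ at the nodes, and then (\ref{interp}) gives
$G=\delta\cos2T\kappa$. The corresponding $S$ is bounded and
nonnegative and vanishes at $k=0$, so by (\ref{class}) it is realized.
This is our third result. {\it The smallest possible ripple on
$k\ge k_1$ is $\delta=1/\cosh2k_1T$. For each amplitude $A$ it is
attained by exactly one $z'/z$, which gives}
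\be
S(k)=A\left[1-{\cos\big(2T\sqrt{k^2-k_1^2}\big)\over\cosh2k_1T}\right].
\label{best}
\ee
The same equal-ripple function appears in the design of transmission
lines \cite{Klop}. If flatness is required only up to $k_2$, with
$|S/A-1|\le\delta(ek/k_2)^{2N}$ beyond it, we apply the argument to
$(1-S/A)W$. The lower bound on $\delta$ then holds with $T$ replaced
by $T+eN/k_2$.

We can compare this with the couplings of Ref.~\cite{P2}, which are
designed to give $f=2/\eta^2$. Let them be switched on at $\eta=-T$,
with $|\eta_e|\ll T$. For $k|\eta_e|\ll1$, the growing mode is fixed
by the Wronskian of $u_k$ with the decaying solution $J(-k\eta)$,
where $J(x)=x^{-1}\sin x-\cos x$. For the kinetic coupling
$z\propto1/(-\eta)$ and for the mass term one finds, respectively,
\begin{align}
\cP/A&=J^2+\sin^2x=1-{\sin2x\over x}+{\cal O}(x^{-2}),\nonumber\\
\cP/A&=J^2+\Big({dJ\over dx}\Big)^2
=1+{\cos2x\over x^2}+{\cal O}(x^{-3}).
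\end{align}
Here $x=kT$, and $A=(1-\epsilon)^2(h_e/2\pi)^2$ is the magnified
amplitude of Ref.~\cite{P2}. Both spectra fall as $x^2$ for $x\ll1$,
in agreement with (\ref{main}), and both approach their plateau only
as a power of $x$. Flatness to one percent requires $k_1T\simeq100$
and $k_1T\simeq10$, respectively. The optimal spectrum (\ref{best})
converges exponentially, and needs only $k_1T=2.65$.

Finally, the field perturbation has to be converted into the curvature
perturbation $\zeta$, for example by modulated reheating \cite{DGZ}.
In the separate universe picture \cite{LMS}, $\zeta({\bf x})$ is a
function, in general nonlinear, of the fields within one horizon of
${\bf x}$ at the time of conversion. It is then an observable of the
kind considered above. We set $a_0=1$. A conversion completed before
nucleosynthesis adds less than a kpc to $T$, which is negligible.

The measured spectrum \cite{Planck} lies between $1.5\times10^{-9}$
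and $B=3\times10^{-9}$ from $k_1=0.002\,{\rm Mpc}^{-1}$ to
$k_2=0.2\,{\rm Mpc}^{-1}$. On smaller scales we assume only
$\cP_\zeta\le1$. We can then use (\ref{band}) with $N=10$, since
$Be^{20}>1$. With $eN/k_2=136$ Mpc and $W(k_1)=0.9975$ it gives
$T+136\,{\rm Mpc}\ge392\,{\rm Mpc}$. Combining this with (\ref{T}) and
$h_i^{-1}\simeq5\times10^3$ Mpc, we obtain
\be
T>250\,{\rm Mpc},\qquad|\bar\epsilon|\lesssim20\,{a_0\over a_i}.
\label{limit}
\ee
In the other direction, $T=1330$ Mpc is enough for (\ref{best}) to be
flat to one percent on all $k\ge k_1$.

As an example take $h_e^2\sim10^{-60}$, as in Ref.~\cite{P2}. This
means reheating near $1$ TeV, with
$a_0/a_i\simeq a_0/a_e\simeq2\times10^{16}$. The fluctuation must then
last at least about a second of cosmic time, and
$|\bar\epsilon|\lesssim4\times10^{17}$. The value
$|\epsilon|\sim10^{20}$ used there is excluded, for the couplings
considered there and for any others that satisfy (a)--(c). The reason
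is that the plateau begins at $k\simeq1/T\simeq|\epsilon|a_ih_i$,
rather than at the Hubble scale $a_ih_i$ from which the efoldings were
counted.

In summary, the large-scale power that a fluctuation of finite
duration can draw from the vacuum is limited by (\ref{main}). The
limit holds at any coupling strength, and a free field already reaches
it. For a free field the attainable spectra are given by
(\ref{class}). They include red spectra of any amplitude on any
background, and the flattest of them is (\ref{best}). Thus a test
field can seed the structure of an island, but only if the abruptness
of the fluctuation obeys (\ref{limit}). Since (\ref{main}) does not
use the NEC violation, it applies equally to other scenarios that
start from a flat vacuum at a finite time.

The scope of these results should be kept in mind. As in
Ref.~\cite{P2}, the background is prescribed, and conditioning on the
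rare fluctuation is assumed not to change the initial state of the
other fields. For interacting fields the flatness of the sea is an
assumption, because (\ref{dS}) is proved only for free ones. The
optimal ripple has been found only for free fields that are massless
in the sea. The couplings behind (\ref{tilt}) and (\ref{best}) are
constructed rather than derived from a symmetry, and we have not
studied their backreaction. The bound does not apply to nonlocal
quantities such as the Bardeen potential. Within the separate universe
picture, a more abrupt island would have to give up one of our
assumptions, for instance through superluminal signals or through
correlations already present in the sea beyond those of its vacuum.

\begin{thebibliography}{99}

\bibitem{Guth} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23}, 347 (1981).

\bibitem{Conf} V.~A.~Rubakov, arXiv:0906.3693; P.~Creminelli,
A.~Nicolis and E.~Trincherini, arXiv:1007.0027; K.~Hinterbichler and
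J.~Khoury, arXiv:1106.1428.

\bibitem{DV} S.~Dutta and T.~Vachaspati, Phys.\ Rev.\ D {\bf 71},
083507 (2005).

\bibitem{P1} Y.-S.~Piao, arXiv:astro-ph/0506072.

\bibitem{P2} Y.-S.~Piao, {\it Scalar Perturbation Spectra in an
Emergent Cosmological Island}, arXiv:gr-qc/0512161.

\bibitem{Later} S.~Dutta, arXiv:astro-ph/0511120; Y.-S.~Piao,
arXiv:0706.1629 and arXiv:0712.4184; Z.-G.~Liu and Y.-S.~Piao,
arXiv:1301.6833.

\bibitem{GKM} G.~Geshnizjani, W.~H.~Kinney and A.~Moradinezhad Dizgah,
arXiv:1107.1241.

\bibitem{BSZ} D.~Baumann, L.~Senatore and M.~Zaldarriaga,
arXiv:1101.3320; G.~Geshnizjani and N.~Ahmadi, arXiv:1309.4782.

\bibitem{Classical} J.~Traschen, Phys.\ Rev.\ D {\bf 29}, 1563 (1984);
J.~Robinson and B.~D.~Wandelt, arXiv:astro-ph/9507043.

\bibitem{Peaks} K.~Inomata and X.~Luo, arXiv:2410.07086;
M.~Carrillo Gonz\'alez and S.~C\'espedes, arXiv:2502.19477.

\bibitem{AHR} H.~Araki, K.~Hepp and D.~Ruelle, Helv.\ Phys.\ Acta
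{\bf 35}, 164 (1962).

\bibitem{Hui} L.~Hui, A.~Nicolis, A.~Podo and S.~Zhou,
arXiv:2502.04215.

\bibitem{Boas} R.~P.~Boas, {\it Entire Functions} (Academic Press, New
York, 1954), Chaps.~1, 6 and 11.

\bibitem{JLD} R.~Jost and H.~Lehmann, Nuovo Cimento {\bf 5}, 1598
(1957); F.~J.~Dyson, Phys.\ Rev.\ {\bf 110}, 1460 (1958).

\bibitem{Hardy} G.~H.~Hardy, J.\ London Math.\ Soc.\ {\bf 8}, 227
(1933).

\bibitem{Inverse} S.~Habib, K.~Heitmann and G.~Jungman,
arXiv:astro-ph/0409599; J.~Mastache, F.~Zago and A.~Kosowsky,
arXiv:1611.03957; J.~Mastache and A.~Hurtado, arXiv:2606.06900; see
also C.~F.~Schmidt and S.~Floerchinger, arXiv:2611.13871.

\bibitem{KM} E.~Korotyaev and D.~Mokeev, {\it Inverse resonance
scattering for Dirac operators on the half-line}, arXiv:2003.12502.

\bibitem{Klop} R.~W.~Klopfenstein, Proc.\ IRE {\bf 44}, 31 (1956).

\bibitem{DGZ} G.~Dvali, A.~Gruzinov and M.~Zaldarriaga, Phys.\ Rev.\ D
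{\bf 69}, 023505 (2004).

\bibitem{LMS} D.~H.~Lyth, K.~A.~Malik and M.~Sasaki,
arXiv:astro-ph/0411220.

\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641},
A10 (2020).

\end{thebibliography}

\end{document}
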